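# On the classification of non-evolutionary Lotka–Volterra lattices admitting local conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all non-evolutionary lattices $A(T)(\log r)'=B(T)r$ that have a local conserved density other than $\log r$ and $r$. Here $A$ and $B$ are constant-coefficient difference operators of arbitrary order. The answer consists of Svinin's two-parameter class, continued to negative values of one parameter, and two further classes with local first integrals. One additional density always implies infinitely many. For Svinin's class we find all conserved densities.

## 1. Introduction

The prototype of the equations considered here is the Volterra lattice $r_i'=r_i(r_{i-1}-r_{i+1})$. It is the first of the Itoh–Narita–Bogoyavlenskii lattices [1, 2, 3]. Svinin [4] gave a Lax representation for the more general equation

$$\Big(\prod_{j=0}^{p-n-1}r_{i+j}\Big)'=\prod_{j=0}^{p-n-1}r_{i+j}\cdot\sum_{j=0}^{p-1}(r_{i+j-n}-r_{i+j})\tag{1.1}$$

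with coprime $p>n\ge1$; its hierarchy is discussed in [5]. For $p-n\ge2$ this equation is not evolutionary. Related equations appear as extended Lotka–Volterra equations [2, 6] and in the fractional Volterra hierarchy [7], which has also been studied for negative values of its parameter [8].

Put $r_i=e^{w_i}$ and let $T$ be the shift $i\mapsto i+1$. Then (1.1) is a special case of

$$A(T)\,w'=B(T)\,r,\tag{1.2}$$

where $A,B$ are nonzero coprime Laurent polynomials over $\mathbb C$. We call $\omega=B/A$ the *symbol*. Throughout we assume two things:

- $A$ is not a monomial, so that (1.2) is not evolutionary.
- $\omega$ is not a function of $T^k$ for any $k\ge2$. Otherwise (1.2) splits into $k$ copies of an equation of the same form.

A *local function* is a meromorphic germ at $w=0$ in finitely many $w_i$. This includes rational functions of the $r_i$ and arbitrary powers of the $r_i$. A local function $\rho$ is a *conserved density* if (1.2) implies $\rho'=(T-1)\sigma$, with $\sigma$ meromorphic in finitely many $w_i$ and $w_i'$. We identify densities with the same variational derivative, which discards constants and total differences.

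Our goal is the following converse of the construction in [4].

**Theorem.** *Equation (1.2) has a conserved density that is not a linear combination of $w_0$ and $r_0$ if and only if $\omega$ is a constant multiple of one of*

$$\frac{(T^{-n}-1)(T^p-1)}{T^{p-n}-1},\qquad p>0,\ \ n\ne0,\ \ p-n\ge2,\ \ \gcd(p,n)=1,\tag{I}$$

$$\frac{\alpha T+\beta}{T-1},\qquad \alpha+\beta\ne0,\tag{II}$$

$$\frac{T^2-T+1}{T^2-1}.\tag{III}$$

*Each of these equations has infinitely many independent conserved densities. In case (I), a basis of all conserved densities consists of $w_0$, $r_0$ and the functions $\rho_k$, $k\ge1$, of Section 2.2.*

No Lax pair or Hamiltonian structure is assumed, and the orders of $A$, $B$ and $\rho$ are unrestricted. Earlier classifications treat evolutionary equations on three, five or seven points [9, 10, 11], Darboux integrable two-point chains [12], or the supports of difference Lax operators [13]. We know of none for non-evolutionary equations of unbounded order. The new assertions are the necessity of the list and the completeness of the basis; we do not claim the listed equations as new.

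Three ideas are borrowed. The study of the Fréchet derivative of the variational derivative is standard [14]. The vector fields $V_C$ below are classical counterparts of lattice screening operators, and the first integral of (III) is of the lattice $W_3$ type [15, 16]. That commutators of such fields force Cartan integers is the idea of Shabat and Yamilov for exponential systems [17]. No result of these papers is used in the proofs.

In Section 2 we construct the densities. In Section 3 we derive necessary conditions, which are solved in Sections 4 and 5. Section 6 gives the basis for the first class.

## 2. Linear equations and conserved densities

### 2.1. The densities $w$ and $r$

Write $F^*(T)=F(T^{-1})$, and let $\equiv$ denote equality modulo total differences in this section. Choose Laurent polynomials with $FA+GB=1$ and put $a=Fr+Gw'$. Then (1.2) gives

$$r=Aa,\qquad w'=Ba.$$

Hence $w'\equiv B(1)a$ and $r'\equiv a\cdot A^*Ba$. So $w_0$ is conserved if $B(1)=0$, and $r_0$ is conserved if $\omega^*=-\omega$. Both conditions hold for (I).

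### 2.2. The first class

Put $c=p-n$ and $\langle k\rangle=(T^k-1)/(T-1)$. For (I) we have $A=\langle c\rangle$ and $B=(T^{-n}-1)\langle p\rangle$, which is equation (1.1). The field $g=\langle n\rangle a$ satisfies

$$w_{i+n}'=g_i-g_{i+p},\qquad g_{i+p}-g_{i+n}=r_{i+2n}-r_{i+n}.\tag{2.1}$$

These are the consistency conditions of the linear equations of [4],

$$z\psi_{i+n}+r_{i+n}\psi_i=z\psi_{i+p},\qquad \psi_i'=z\psi_{i+n}-g_i\psi_i,$$

and they hold for either sign of $n$. Let $\operatorname{res}$ denote the coefficient of $T^0$ in a difference operator. The residue of a commutator is a total difference.

For $n>0$ take $L=T^c-rT^{-n}$. Comparing coefficients gives $L'=[T^p-\langle p\rangle a,\,L]$. Thus

$$\rho_k=\operatorname{res}L^{kp}$$

is conserved. It is homogeneous of degree $kc$ in $r$.

For $n<0$ take $L=r_{i+n}^{-1}(T^p-T^n)$. Relations (2.1) give $L'L=[T^n-gL,\,L]$. Hence, for $j\ge2$,

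$$(\operatorname{res}L^j)'\equiv j\operatorname{res}(L'L\,L^{j-2})\equiv0.$$

Thus

$$\rho_k=\operatorname{res}L^{kc}$$

is conserved. It is homogeneous of degree $-kc$.

In both cases all monomials of $\rho_k$ have the same sign. Evaluation on constant sequences shows that $w_0,r_0,\rho_1,\rho_2,\dots$ are independent.

### 2.3. The second and third classes

For (II) the equation is $(w_1-w_0)'=\alpha r_1+\beta r_0$. The ratios $x=r_0/r_1$ and $y=r_2/r_1$ satisfy $x'=-r_1x(\alpha+\beta x)$ and $y'=r_1y(\alpha y+\beta)$. Therefore $J'=0$ for

$$J=\int_1^x\frac{d\xi}{\xi(\alpha+\beta\xi)}+\int_1^y\frac{d\xi}{\xi(\alpha\xi+\beta)}.$$

For (III), the ratios $u_i=r_{i+2}/r_i$ satisfy $u_i'=u_i(r_{i+2}-r_{i+1}+r_i)$. Then $X=1+u_1+u_0u_1$ satisfies $X'=r_3X$, and $J'=0$ for

$$J=\frac{X\cdot T^2X}{u_3\cdot TX}.$$

In both cases $J$ is not constant. The products $J\cdot T^kJ$ are conserved densities whose variational derivatives involve arbitrarily distant sites. This proves the existence part of the theorem.

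## 3. Necessary conditions for a conserved density

### 3.1. Invariant functions

Normalize $A=A_0+\dots+A_dT^d$ with $A_0A_d\ne0$ and $d\ge1$. Write $\partial_i=\partial/\partial w_i$. A function *lives on* an interval if it depends only on the $w_i$ with $i$ in that interval.

Equation (1.2) determines $w'$ up to a sequence $h\in\mathcal H=\ker A(T)$. Call a function *invariant* if it is annihilated by $\partial_h=\sum h_i\partial_i$ for all $h\in\mathcal H$. For a Laurent polynomial $m=\sum m_iT^i$ put $m\cdot w=\sum m_iw_i$ and $r^m=e^{m\cdot w}$. We use three facts.

- **(a)** An invariant function living on $d$ consecutive sites is constant, since $d$ consecutive entries of $h$ are arbitrary.
- **(b)** The functions $m\cdot w$ and $r^m$ are invariant exactly when $A$ divides $m$.
- **(c)** If $f_j$ lives on $[j-K,j+K]$ for all $j$ and $A^*f=0$, then each $f_j$ is constant. Indeed, the recurrence expresses $f_j$ through arbitrarily distant terms.

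Let $\sum\omega_kT^k$ and $\sum\tilde\omega_kT^k$ be the expansions of $\omega$ at $\infty$ and at $0$. Put

$$D_j=\sum_i\omega_{j-i}\partial_i,\qquad V=\sum_jr_jD_j .$$

The $D_j$ commute, and $D_j(m\cdot w)$ is the coefficient of $T^j$ in $\omega m$. The sequence $i\mapsto\omega_{j-i}-\tilde\omega_{j-i}$ lies in $\mathcal H$. So for invariant $X$ we also have

$$D_jX=\sum_i\tilde\omega_{j-i}\partial_iX.$$

In particular only finitely many $D_jX$ are nonzero. Since $\sum_lA_l\omega_{k-l}=B_k$, the time derivative of an invariant function is $X'=VX$.

The *reflection* $i\mapsto-i$, combined with time reversal, replaces $\omega$ by $-\omega^*$. It preserves the list (I)–(III).

### 3.2. Equations for the variational derivative

Let $\rho$ be a conserved density and $Q_k=\sum_j\partial_kT^j\rho$. Sum the identities $T^j\rho'=T^j(T-1)\sigma$ over a long interval. To the sum apply the variation $\delta r_j=A_{k-j}$, $\delta w_j'=B_{k-j}$. This variation preserves (1.2) and does not affect the boundary terms. We obtain

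$$A^*(r^{-1}Q')+B^*Q=0.\tag{3.1}$$

Replacing $w'$ by $w'+h$ gives $A^*(r^{-1}\partial_hQ)=0$. By (c), $\partial_hQ_j=\lambda_j(h)r_j$ with constants $\lambda_j(h)$. The symmetry of $\partial_h\partial_{\bar h}Q_j$ gives $\lambda_j(h)\bar h_j=\lambda_j(\bar h)h_j$. Together with shift invariance this yields

$$\partial_hQ_j=\lambda h_jr_j$$

for a single constant $\lambda$. If $\lambda\ne0$, then $A^*$ annihilates $\mathcal H$, so $A^*$ is proportional to $T^{-d}A$.

Replace $\rho$ by $\rho-\lambda r_0$, so that the $Q_k$ become invariant. Put

$$S_{ik}=\partial_iQ_k=S_{ki},\qquad P_k=-r_k^{-1}VQ_k,\qquad\Omega=\omega+\omega^*.$$

Then (3.1) reads

$$A^*P-B^*Q=\lambda(A^*\Omega)\,r,\tag{3.2}$$

where $\lambda A^*\Omega$ is a Laurent polynomial. Apply $\partial_i$. The left side becomes $A^*$ applied to the finitely supported sequence $k\mapsto\partial_iP_k-D_kQ_i$. Hence $\lambda\Omega$ is itself a Laurent polynomial, and

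$$\partial_iP_k=D_kQ_i+\lambda\Omega_{i-k}r_i.\tag{3.3}$$

Differentiating $VQ_k=-r_kP_k$ now gives

$$VS_{ik}+r_iD_iQ_k+r_kD_kQ_i=-\lambda\Omega_{i-k}r_ir_k,\qquad i\ne k.\tag{3.4}$$

Also, (3.2) and (c) show that $\partial_h\big(P_k-\lambda(\Omega r)_k\big)$ is constant. Now $P_k=-\sum_jr_jr_k^{-1}D_jQ_k$, and the $j$th term is an eigenfunction of $\partial_h$ with eigenvalue $h_j-h_k$. Therefore:

- **(d)** In $P_k-\lambda(\Omega r)_k$, the terms with any given nonzero eigenvalue of $\partial_h$ sum to zero.

If $S\ne0$, let the *order* $N$ be the largest $k$ with $S_{0k}\neq0$, and put $s=S_{0N}$. Then $Q_0$ lives on $[-N,N]$ and $s$ lives on $[0,N]$. By (a), $N\ge1$.

### 3.3. The leading coefficient

Suppose that $S\neq0$ and that $\omega$ has a pole at $0$ or $\infty$. Let $b$ be the larger of the two pole orders. For $(i,k)=(0,N+b)$, equation (3.4) is

$$\omega_b\,r_{N+b}\,s+\tilde\omega_{-b}\,r_0\,T^bs=0.\tag{3.5}$$

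Thus both coefficients are nonzero. The functions $\theta_j=\partial_js/s$ vanish outside $0\le j\le N$ and satisfy

$$\theta_j=T^b\theta_{j-b}+\delta_{j,0}-\delta_{j,N+b}.$$

For $0\le j<N+b$ this gives $\theta_j=1$ if $b\mid j$, and $\theta_j=0$ otherwise. Consequently

$$b\mid N,\qquad s=\text{const}\cdot r_0r_b r_{2b}\cdots r_N,\qquad\tilde\omega_{-b}=-\omega_b.\tag{3.6}$$

### 3.4. The right side of (3.4) vanishes

Suppose $\lambda\Omega\ne0$.

If $\Omega$ is constant, (d) requires $h_k=h_j-h_k$ on $\mathcal H$ for some $j$. Then $A$ divides $T^{j-k}-2$. This is impossible, because the set of roots of $A$ is stable under inversion.

If $\Omega$ is not constant, $\omega$ has a pole at $0$ or $\infty$, and (3.4) forces $S\ne0$. Among all local functions $\rho$ with invariant $Q$ that satisfy (3.4), choose one of least order. It obeys (3.6). Put $E=\sum\partial_i$. By homogeneity, $(E-1)\rho$ satisfies (3.4) with zero right side, and its leading coefficient is $(N/b)s$. So $\rho-(b/N)(E-1)\rho$ satisfies (3.4) and has smaller order, a contradiction.

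Hence $\lambda\Omega=0$. In particular, $\lambda\ne0$ occurs only when $r_0$ is conserved. If $S=0$, then $\rho$ is a multiple of $w_0$, and (3.2) shows that this multiple is zero unless $B(1)=0$. From now on we assume $S\ne0$.

### 3.5. Splitting into classes

Put $i$ and $j$ in the same *class* if $h_i=h_j$ for all $h\in\mathcal H$, that is, if $A$ divides $T^{i-j}-1$. Denote the class of $j$ by $[j]$ and the indicator of a class $C$ by $\mathbf 1_C$. Put

$$V_C=\sum_{j\in C}r_jD_j,\qquad\text{so that}\qquad[\partial_i,V_C]=\mathbf 1_C(i)\,r_iD_i.$$

By (d) with generic $h$ and by (3.3), $P_k$ is invariant and

$$V_CQ_k=-\mathbf 1_C(k)\,r_kP_k,\qquad \partial_iP_k=D_kQ_i.\tag{3.7}$$

Differentiation gives our main equation:

$$V_CS_{ik}+\mathbf 1_C(i)\,r_iD_iQ_k+\mathbf 1_C(k)\,r_kD_kQ_i=0,\qquad i\ne k.\tag{3.8}$$

We need one more fact.

- **(e)** $D_jQ_0\ne0$ for some $j\ne0$.

Otherwise $P_0$ would depend only on $w_0$, so it would be constant, and $D_0Q_0=\partial_0P_0=0$ as well. Then $\omega\sum_iS_{0i}T^i=0$, contrary to $S\neq0$.

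If every class were a single point, (3.7) would contradict (e). So the classes are the residue classes modulo the least $c\ge1$ for which $A$ divides $T^c-1$. All congruences below are modulo $c$. In particular,

$$\hat B=(T^c-1)\,\omega$$

is a Laurent polynomial.

## 4. Symbols with a pole at zero or infinity

### 4.1. First consequences

By (3.6) we may rescale so that

$$\omega_b=1,\qquad\tilde\omega_{-b}=-1,\qquad s=r^m,\qquad m=1+T^b+\dots+T^N.$$

The two terms of (3.5) must belong to one class, so $N+b\equiv0$. By (b), $A$ divides $m$. Since $m(1)\ne0$, we get $A(1)\ne0$, $c\ge2$, $b\not\equiv0$ and $N\not\equiv0$.

Put $W=\omega m=\sum W_jT^j$, so that $D_js=W_js$. Consider (3.8) at $(0,N)$.

- The classes other than $[0]$ and $[N]$ give $W_j=0$ unless $j\equiv0$ or $j\equiv-b$.
- The class $[0]$ gives $V_{[0]}s+r_0D_0Q_N=0$. Applying $\partial_0-1$ yields $2W_0r_0s=0$.
- The class $[N]$ gives $W_N=0$ in the same way.

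Since $W_0=\tilde\omega_0+\tilde\omega_{-b}$ and $W_N=\omega_0+\omega_b$, we find $\tilde\omega_0=1$ and $\omega_0=-1$.

Next let $0<e\le b$ with $e\not\equiv b$. Equation (3.8) at $(0,N+e)$ gives $D_{N+e}Q_0=0$ and $D_0Q_{N+e}=0$. Applying $\partial_N$ and $\partial_e$ respectively, we obtain

$$W_{N+e}=\omega_e=0,\qquad W_{-e}=\tilde\omega_{-e}=0.\tag{4.1}$$

Put $x=T^c$, and split $\omega=\hat B/(x-1)$ into parts according to the classes of the exponents of $\hat B$. Each part is a power of $T$ times a rational function of $x$. Apart from $0$ and $\infty$, that function has at most a simple pole at $x=1$. By (4.1), the part of class $[0]$ is regular at $0$ and $\infty$, with values $1$ and $-1$. Therefore

$$\omega^{[0]}=\frac{1+x}{1-x}.\tag{4.2}$$

Finally, $W$ has only two parts, and $\omega=(T^b-1)W/(T^{N+b}-1)$. So

$$\omega=(T^b-1)\big(R_1(x)+T^{-b}R_2(x)\big),\qquad R_1=\frac{W^{[0]}}{T^{N+b}-1},\tag{4.3}$$

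with $R_2$ rational. Our standing assumption on $\omega$ gives $\gcd(b,c)=1$.

### 4.2. The case $c\ge3$

The classes $[b]$, $[0]$, $[-b]$ are distinct. Thus $\omega^{[b]}=T^bR_1$ and $\omega^{[0]}=R_2-R_1$.

We have $R_1(\infty)=\omega_b=1$. We also have $R_1(0)=0$, by (4.1) and $W_0=0$. Hence $R_1=x/(x-1)$, and (4.2) gives $R_2=-1/(x-1)$. So

$$\omega=\frac{(T^b-1)(T^c-T^{-b})}{T^c-1}.\tag{4.4}$$

Up to sign, this is (I) with $n=b$ and $p=b+c$.

### 4.3. The case $c=2$

Here $A$ is proportional to $1+T$, and $b$, $N$ are odd. Let $e$ be odd with $0<e<b$. Put $j=b-e$ and $\hat m=m-1+T^j$. By (4.2), $W_j=\tilde\omega_j+\tilde\omega_{-e}=2+\tilde\omega_{-e}$.

Take the even class in (3.8). Applying $\partial_0$ to the equation at $(j,N)$, and using $\partial_0S_{jN}=\partial_js=0$, we get

$$D_0S_{jN}=-(2+\tilde\omega_{-e})\,r^{\hat m}.$$

Applying $\partial_b$ to the equation at $(j,N+b)$, and using $D_jT^bs=\tilde\omega_{-e}T^bs$, we get

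$$D_{N+b}S_{jb}=-\tilde\omega_{-e}\,r^{\hat m}.$$

Thus $Y=\partial_bS_{jN}=\partial_NS_{jb}$ satisfies both of these equations. Moreover, $D_{N+b}r^{\hat m}=r^{\hat m}$ and $D_0r^{\hat m}=-r^{\hat m}$. Since $D_0$ and $D_{N+b}$ commute on $Y$, we obtain $-(2+\tilde\omega_{-e})=\tilde\omega_{-e}$.

So $\tilde\omega_{-e}=-1$, and by reflection $\omega_e=1$. Together with (4.1), this shows that the difference between $\omega$ and (4.4) vanishes at $0$ and $\infty$. This difference has at most one pole, and that pole is simple. It is therefore zero.

## 5. Symbols regular at zero and infinity

Now

$$\omega=\frac{\hat B}{T^c-1},\qquad\hat B=\alpha T^c+\sum_{0<e<c}\gamma_eT^e+\beta.$$

Thus $\omega_0=\alpha$, $\tilde\omega_0=-\beta$, and $\omega_{e-c}=\gamma_e$ for $0<e<c$. If $c=1$, this is (II). Let $c\ge2$; then some $\gamma_e$ is nonzero. Reflection exchanges $\alpha$ with $\beta$, and $\gamma_e$ with $\gamma_{c-e}$. Equation (3.8) at $(0,N)$ reads

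$$V_Cs=\big(\beta\,\mathbf 1_C(0)\,r_0-\alpha\,\mathbf 1_C(N)\,r_N\big)s.\tag{5.1}$$

We write $\mathbb N=\{0,1,2,\dots\}$.

### 5.1. An integrality lemma

Let $g<c$ be the order of vanishing of $\omega$ at $\infty$. Then $D_k$ involves only the $\partial_i$ with $i\ge k+g$.

Fix $\nu$, put $j=\nu-g$, and take $l$ with $0<j-l<c$. Let $K$ be large. Let $U$ and $U_1$ be $V_{[l]}$ and $V_{[j]}$ with the terms $r_kD_k$, $k<-K$, omitted. Regard them as vector fields in $w_{-K},\dots,w_\nu$. Let $\mathcal K$ be the field of meromorphic functions of $w_{-K},\dots,w_{l-1}$; both vector fields preserve it.

**Lemma.** *Suppose that $U$ and $U_1$ map a finite-dimensional $\mathcal K$-space $\mathcal L$ of meromorphic functions of $w_{-K},\dots,w_\nu$ into itself. If $\partial_\nu X\ne0$ for some $X\in\mathcal L$, then $\omega_{l-j}\in-\alpha\mathbb N$.*

*Proof.* Let $\mathfrak a$ be the $\mathcal K$-span of the $\partial_i$ and $r_lD_l$. It is closed under commutators, because $D_l$ annihilates $\mathcal K$. We have

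$$U\in\mathfrak a,\qquad U_1-\omega_{-g}r_j\partial_\nu\in\mathfrak a,\qquad[U,\partial_\nu]=0.$$

Hence

$$(\operatorname{ad}U)^kU_1-\omega_{-g}(U^kr_j)\,\partial_\nu\in\mathfrak a .$$

Apply this to $X$. It follows that all the functions $(U^kr_j)\,\partial_\nu X$ lie in the finite-dimensional $\mathcal K$-space $\mathcal L+\mathfrak aX$. So the $U^kr_j$ are linearly dependent over $\mathcal K$.

On the other hand, $Ur_l\in r_l(\alpha r_l+\mathcal K)$ and $Ur_j\in r_j(\omega_{l-j}r_l+\mathcal K)$. Thus $r_j^{-1}U^kr_j$ is a polynomial in $r_l$ over $\mathcal K$ of degree at most $k$. Its coefficient of $r_l^k$ is $\prod_{i=0}^{k-1}(\omega_{l-j}+i\alpha)$. Dependence forces one of these products to vanish. ∎

### 5.2. Two applications

Let $\mathcal M$ be the set of invariant functions $\psi$, holomorphic on some polydisc in finitely many $w_i$, such that

$$V_C\psi=\sum_{k\in C}\mu_kr_k\quad\text{for all }C,$$

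with constants $\mu_k$. Put $\mu=\sum\mu_kT^k$. We call a function $m\cdot w+\text{const}$ *linear*. It lies in $\mathcal M$ when $A$ divides $m$, and then $\mu=\omega m$.

**(A)** *If $\mathcal M$ contains a nonlinear function, then $\alpha\beta\ne0$ and all $\gamma_e$ lie in $(-\alpha\mathbb N)\cap(-\beta\mathbb N)$.*

To see this, expand $\mu/\omega=\sum m_iT^i$ at $\infty$ and put $X=\psi-\sum_{i\ge-K}m_iw_i$. For large $K$, all the truncated fields annihilate $X$. Since $\psi$ is nonlinear, the largest $\nu$ with $\partial_\nu X\ne0$ is bounded below independently of $K$. The Lemma with $\mathcal L=\mathcal KX$ gives $\gamma_e\in-\alpha\mathbb N$ for every $e$, and so $\alpha\ne0$. Reflection gives the rest.

**(B)** *If $j=N-g>0$, $0<j-l<c$ and $l\ne0$, then $\omega_{l-j}\in-\alpha\mathbb N$.*

Take $\nu=N$ and $X=Q_0$ in the Lemma. If $l<0$, then neither $[l]$ nor $[j]$ contains $0$. By (3.7), we may take $\mathcal L=\mathcal KQ_0$.

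If $l>0$, let $\mathcal L$ be spanned by $1$ and the $Q_k$ with $l-N\le k\le0$. For these $k$ we have $r_k\in\mathcal K$. Also, for $t\ge l$,

$$\partial_tP_k=D_kQ_t=\sum_{l-N\le i\le k}\tilde\omega_{k-i}\,\partial_tQ_i .$$

Hence $P_k\in\mathcal L$, and (3.7) shows that $\mathcal L$ is stable. This proves (B).

If $\mathcal M$ consists of linear functions, then (5.1), applied to $\log s$, gives after rescaling

$$s=r^m,\qquad\omega m=\beta-\alpha T^N,\qquad m=\sum_{i=0}^Nm_iT^i.\tag{5.2}$$

### 5.3. The case $\alpha\beta=0$ does not occur

By (A), $\mathcal M$ consists of linear functions. By reflection we may assume $\alpha=0$.

*Suppose $\beta=0$.* If all $S_{ik}$ are constant, then (3.4) gives $D_kQ_0=0$ for $k\ne0$, contrary to (e). Otherwise take the largest $k$ for which $S_{0k}$ is not constant. Then $S_{0k}$ lives on $[0,k]$, and $k\ge1$ by (a).

Since $\omega$ vanishes at $0$ and $\infty$, the functions $D_kQ_0$ and $D_0Q_k$ are constant. By (3.8), $S_{0k}\in\mathcal M$, with $\mu$ supported on $\{0,k\}$. So $S_{0k}=\hat m\cdot w+\text{const}$ with $\omega\hat m=\mu$. But $\omega\hat m$ has only exponents strictly between $0$ and $k$. Hence $\hat m=0$, a contradiction.

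*Suppose $\beta\ne0$.* By (5.2), $\omega=\beta/m$. Thus $m$ is proportional to $A$, and $g=d\le N$. Also $D_kQ_0=0$ unless $-N\le k\le N-d$, and

$$D_{-N}Q_0=-\beta\,T^{-N}s,\qquad D_{N-d}Q_0=\omega_{-d}\,s.\tag{5.3}$$

If $N=d<c$, the equation $V_{[-N]}Q_0=0$ reduces to $D_{-N}Q_0=0$, which is false. So $N>d$, and (B) says that $\omega_{-t}=0$ for all $0<t<c$ other than $t=N-d$. Since $\omega_{-d}\ne0$, we get $N=2d$ and $\hat B=\gamma_{c-d}T^{c-d}+\beta$.

This binomial divides $T^c-1$, so $c-d$ divides $c$. The standing assumption on $\omega$ then gives $c-d=1$. Hence $m=\beta(T^c-1)/(\gamma_1T+\beta)$, and $m_0,\dots,m_d$ are all nonzero.

Now take (3.8) with $C=[-N]$ at $(i,0)$, where $i=1-N$. We have $D_kS_{i0}=\partial_iD_kQ_0=\partial_0D_kQ_i$, which vanishes unless $-N\le k\le c-N$. By (5.3), the equation is

$$-\beta m_1r_{-N}T^{-N}s+\omega_{-d}\,m_{2d-1}\,r_{c-N}T^is+\mathbf 1_C(0)\,r_0D_0Q_i=0.$$

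For $c\ge3$ the last two terms vanish and the first does not. For $c=2$ we have $m=-(1+T)$ and $\omega_{-1}=-\beta$. The three terms are then $\beta/r_{-1}$, $\beta/r_{-1}$ and $-\beta/r_{-1}$. Both cases are contradictory.

From now on $\alpha\beta\ne0$.

### 5.4. The case when $\mathcal M$ contains a nonlinear function

Choose a nonlinear $\psi\in\mathcal M$ living on $[0,M]$, with $M$ least possible. By (a), $M\ge d$. We make four observations.

1. An element of $\mathcal M$ living on $[0,M]$ is linear if its derivative in $w_0$ or in $w_M$ is constant. Indeed, subtracting a multiple of $(Aw)_0$ or $(Aw)_{M-d}$ shortens the interval.

2. We have $M\ge c$. Otherwise $V_{[M]}\psi=\alpha r_M\partial_M\psi$, and $\partial_M\psi$ would be constant.

3. No linear function has $\mu=-\alpha T^M$. Indeed, $m=-\alpha T^M/\omega$ would be a monomial, and $\omega$ would be constant.

4. By differentiation, $\chi=\partial_M\psi-\mu_M/\alpha$ satisfies
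$$V_C\chi=-\alpha\,\mathbf 1_C(M)\,r_M\chi.\tag{5.4}$$
By observation 1, $\chi$ is not constant. So $\log\chi\in\mathcal M$, with $\mu=-\alpha T^M$.

We claim that any $\varphi\in\mathcal M$ with $\mu=0$, living on $[0,M]$ and defined on the domain of $\chi$, is constant. Otherwise $\varphi$ is nonlinear, so $\partial_0\varphi\ne0$. Near a generic point use the coordinates $\varphi,w_1,\dots,w_M$.

Write the fields $V_C$ with the coefficients $\tilde\omega_k$, keeping the terms $r_k$ with $0\le k\le M$. These fields and the $\partial_h$ annihilate $\varphi$, and their components along $w_1,\dots,w_M$ do not involve $w_0$. So the restriction of $\log\chi$ to a level set of $\varphi$ is an element of $\mathcal M$ that lives on $[1,M]$ and has $\mu=-\alpha T^M$. By minimality it is linear, contrary to observation 3. This proves the claim.

Apply observation 4 to $\log\chi$ in place of $\psi$. The function $\partial_M\log\chi+1$ also satisfies (5.4), so by the claim it equals $\kappa\chi$ with $\kappa$ constant.

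The function $\tilde\chi=\partial_0\log\chi$ is nonzero by observations 1 and 3. It satisfies $V_C\tilde\chi=\beta\,\mathbf 1_C(0)\,r_0\tilde\chi$ and $\partial_M\tilde\chi=\kappa\chi\tilde\chi$. Therefore

$$\partial_M\log(\tilde\chi/\chi)=\kappa\chi-(\kappa\chi-1)=1.$$

By observation 1, $\log(\tilde\chi/\chi)$ is linear. Its $\mu$ is $\beta+\alpha T^M$, so

$$B\ \text{ divides }\ \beta+\alpha T^M,\qquad M\ge c.\tag{5.5}$$

### 5.5. The case when $\mathcal M$ consists of linear functions

Now (5.2) holds, with $m_0=m_N=-1$, and $B$ divides $\beta-\alpha T^N$. By (B) and reflection,

$$\gamma_e\in-\alpha\mathbb N\quad(e\ne c-N),\qquad\gamma_e\in-\beta\mathbb N\quad(e\ne N).\tag{5.6}$$

If $N\ge c$, there are no exceptional values of $e$.

Suppose that $q=c-N>0$. The equation $V_{[N]}Q_0=0$ reads $\alpha r_Ns+r_{-q}D_{-q}Q_0=0$. Thus $q\le N$ and

$$D_{-q}Q_0=-\alpha r^{\hat m},\qquad\hat m=m+T^N-T^{-q}.$$

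We have $\partial_iD_{-q}Q_0=\partial_0D_{-q}Q_i$. This vanishes for $i>N-q$, so $\hat m$ has degree at most $N-q$. For $i=N-q$ we use $D_{-q}Q_{N-q}=-\beta T^{-q}s$ and obtain

$$\alpha\,m_{N-q}\,r^{\hat m}=\beta\,m_q\,r^{T^{-q}m}.$$

If $m_{N-q}\ne0$, then $\hat m=T^{-q}m$, that is, $m=-(T^c-1)/(T^q-1)$. Hence $m_q=m_{N-q}=-1$ and $\alpha=\beta$. Then $\omega=\alpha(T^N-1)(T^q-1)/(T^c-1)$, which is (I) with $p=N$ and $n=-q$.

If $m_{N-q}=0$, then $m_q=0$, and $N>q$ because $m_0\neq0$. The coefficient of $T^{N-q}$ in (5.2) gives $\gamma_N=0$, and reflection gives $\gamma_{c-N}=0$. So (5.6) holds for all $e$. Moreover, $\hat m$ is a nonzero multiple of $A$ with exponents in $[-q,N-q-1]$. Hence $N>d$.

### 5.6. The remaining symbols

In every case not yet identified we have proved two things:

- all $\gamma_e$ lie in $(-\alpha\mathbb N)\cap(-\beta\mathbb N)$;
- $B$ divides $\beta\pm\alpha T^M$ for some $M$ with $M\ge c$ or $M>d$.

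In fact $M>d$ always. Otherwise $M=c=d$, so $\hat B$ would be a binomial and all $\gamma_e$ would vanish.

The polynomial $B$ has $d$ roots, each of modulus $|\beta/\alpha|^{1/M}$. The roots of $A$ have modulus one and $\omega(0)/\omega(\infty)=-\beta/\alpha$, so the product of the roots of $B$ has modulus $|\beta/\alpha|$. Since $M>d$, we get $|\alpha|=|\beta|$. Since some $\gamma_e$ is nonzero, $\beta/\alpha$ is positive. So we may take $\alpha=\beta=1$.

Now $\hat B$ is a real monic polynomial with constant term $1$ and all its roots on the unit circle. It is therefore palindromic, and $\hat B(1)\ge0$. The $\gamma_e$ are nonpositive integers, so $\sum|\gamma_e|$ is $1$ or $2$.

- If the sum is $1$, then $\hat B=T^c-T^{c/2}+1$. The standing assumption gives $c=2$, which is (III).
- If the sum is $2$, then $\hat B=(T^p-1)(T^{c-p}-1)$ with $0<p<c$ and $\gcd(p,c)=1$. This is (I) with $n=p-c<0$.

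The classification is proved.

## 6. All conserved densities of the first class

### 6.1. Completeness

Let $\omega$ be given by (I). Let $\rho$ be a conserved density with $S\ne0$, after subtracting a multiple of $r_0$ as in Section 3.2.

If $n>0$, Section 4 applies with $b=n$. We have $n\mid N$ and $c\mid N+n$, so $N=(kc-1)n$ for some $k\ge1$. By (3.6), $s$ is a multiple of a fixed monomial of degree $kc$.

If $n<0$, then $\alpha=\beta=1$ and $B(1)=0$, so (5.5) is impossible. Hence (5.2) holds, and $B$ divides $1-T^N$. This gives $N=kp|n|$ for some $k\ge1$. Then $s$ is a multiple of a fixed monomial of degree $m(1)=-kc$.

In both cases the order determines $s$ up to a factor, and the degree of $s$ determines the order. The density $\rho_k$ is homogeneous of the required degree, so it has order $N$. Subtracting a multiple of $\rho_k$ lowers the order of $\rho$. After finitely many steps we reach $S=0$. This completes the proof of the theorem.

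### 6.2. Some examples

For $(p,n)=(3,1)$ and $(p,n)=(1,-1)$ the equations are

$$(r_ir_{i+1})'=r_ir_{i+1}(r_{i-1}-r_{i+2}),\qquad(r_ir_{i+1})'=r_ir_{i+1}(r_{i+1}-r_i).$$

Their first higher densities are $r_0r_1$ and $1/(r_0r_1)$. The similar equation

$$(r_ir_{i+1})'=r_ir_{i+1}(r_{i-2}-r_{i+3})$$

also has a skew symbol. It is not on the list, since it has $c=b=2$. Its only conserved densities are the linear combinations of $\log r_0$ and $r_0$.

## 7. Conclusion

A non-evolutionary lattice (1.2) has either at most two independent conserved densities or infinitely many. The second alternative occurs exactly for the classes (I), (II) and (III). In particular, if the symbol has a pole at zero or infinity, the equations of [4] are the only ones with a higher conservation law.

The result concerns densities that do not depend explicitly on $i$, on time, or on the time derivatives of the field. Densities of those more general kinds, and nonlinearities other than $e^w$, are not treated here.
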